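\documentclass[reqno]{amsart}

\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\EE}{\mathbf E}
\def\F{\mathbf F}
\def\C{\mathrm C}
\def\N{\mathrm N}
\def\Z{\mathrm Z}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\SO{\mathrm{SO}}
\def\Or{\mathrm O}
\def\GamL{\Gamma\mathrm L}
\def\GamO{\Gamma\mathrm O}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}

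\begin{document}

\title{Derangements in non-exceptional cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a transitive permutation group of large degree $n$, and let $x$ normalize $G$. We prove that the proportion of derangements in the coset $xG$ is either zero or at least $2/n^{2/3}$, unless the coset comes from a primitive Frobenius group. This bound is attained infinitely often, and replaces the bound $1/n$ of Guralnick--Wan. Garzoni's square root bound for groups fails for cosets, and we show that one family of three-dimensional orthogonal groups accounts for all new exceptions. We also find the sharp exponent, $1/3$, for primitive non-affine cosets, and describe the primitive cosets in which the proportion is positive but below $n^{-\eps}$. As a consequence, we bound the number of rational points in the image of an arbitrary separable cover of varieties over a finite field.
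\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a transitive permutation group on a set $\Omega$ of finite size $n$, and let $x$ be a permutation of $\Omega$ normalizing $G$. We call $\cC=xG$ a \textit{transitive coset} of degree $n$, and we say that $\cC$ is \textit{primitive} if the group $A=\gen{G,x}$ is. We write $\delta(\cC)$ for the proportion of elements of $\cC$ that are \textit{derangements}, i.e., that have no fixed point.

This is the quantity that occurs in arithmetic. Suppose that $A$ and $G$ are the arithmetic and geometric monodromy groups of a cover of varieties over a finite field, and that $x$ is a Frobenius element. Then $\delta(xG)$ is the asymptotic proportion of rational points having no rational preimage. One has $xG=G$ only if the Galois closure of the cover is geometrically integral. Unlike a group, a coset may contain no derangements at all. It is then called \textit{exceptional}; see \cite{FGS,GMS}. How small can $\delta(\cC)$ be when it is not zero?

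For groups the answer is known. Cameron--Cohen \cite{CC} proved $\delta(G)\ge 1/n$. Guralnick--Wan \cite{GW} proved $\delta(G)>2/n$ if $n\ge7$ and $G$ is not Frobenius. Garzoni \cite{Gar} obtained the sharp result in large degree: either $G$ is a primitive Frobenius group, or
\[
\delta(G)\ge g(n):=\frac{n^{1/2}+1}{2n}.
\]

Much less is known for cosets. Guralnick--Wan \cite{GW} showed that for $n\ge 3$ one of the following holds:
\begin{itemize}
\item[(i)] $\cC$ is exceptional.
\item[(ii)] $\cC$ is a Frobenius group of order $n(n-1)$.
\item[(iii)] $\delta(\cC)>1/n$.
\end{itemize}
They reached $2/n$ for covers of curves with a totally ramified rational point, and expected this hypothesis to be removable. Pavelescu \cite{Pav} removed it when $A$ is primitive with a regular socle. Fulman--Guralnick \cite[Section 1]{FG} named a great improvement of the bound $1/n$ for cosets as one of the goals of their project on derangements. To our knowledge, $1/n$ has remained the best general bound.

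In this paper we determine the sharp bound in large degree. Since composing a cover with exceptional covers does not change $\delta$, we need a definition. Take a maximal chain $\Omega=B_0\supset B_1\supset\dots\supset B_k=\{\omega\}$ of blocks of $A$. The elements of $\cC$ stabilizing $B_{i-1}$ induce a primitive coset on the set of translates of $B_i$ contained in $B_{i-1}$. We call these $k$ cosets the \textit{layers} of the chain. We say that $\cC$ \textit{reduces to} $\cD$ if, for some chain, $\cD$ is a layer and all other layers are exceptional. In this case $\delta(\cC)=\delta(\cD)$, by Lemma~\ref{l:layers}.

\begin{theorem}\label{t:main}
Let $\cC$ be a transitive coset of sufficiently large degree $n$. Then one of the following holds:
\begin{enumerate}
\item $\cC$ is exceptional.
\item $\cC$ reduces to a primitive Frobenius group.
\item $\delta(\cC)\ge 2/n^{2/3}$.
\end{enumerate}
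\end{theorem}

One might have expected $g(n)$ in (3), but the bound is sharp. Let $q\equiv 3\pmod 4$, let $Z$ be the group of nonzero squares of $\F_q$, and take
\begin{equation}\label{eq:example}
G=\F_q^3\rtimes\big(Z\times\Omega_3(q)\big),\qquad x=-1.
\end{equation}
Then $xG$ is primitive of degree $n=q^3$, and $\delta(xG)=2/q^2$ (see Remark~\ref{r:sharp}).

This example is essentially the only new one below $g(n)$. Let $q$ be odd, and let $V=\F_q^3$ carry a nondegenerate quadratic form. We call a primitive coset $x(V\rtimes G_0)$ \textit{orthogonal} if $\gen{G_0,x}\le\GamO_3(q)$ and
\[
xG_0\cap \GL_3(q)=yZ\Omega_3(q),
\]
where $Z$ is a group of scalars of odd order and $y$ is a reflection whose fixed plane is anisotropic.

\begin{theorem}\label{t:sqrt}
Let $\cC$ be a transitive coset of sufficiently large degree $n$. Then one of the following holds:
\begin{enumerate}
\item $\cC$ is exceptional.
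\item $\cC$ reduces to a primitive Frobenius group or to an orthogonal coset.
\item $\delta(\cC)\ge g(n)$.
\end{enumerate}
If $\cC$ is primitive and is not a group, then $g(n)$ can be replaced by $1/n^{1/2}$.
\end{theorem}

The case $\cC=G$ is Garzoni's theorem, which our proof does not use. The last bound is attained when $G=\mathrm{AGL}_1(n)$ and $x$ is a field automorphism of order $2$.

If $G$ is a primitive non-affine group, then $\delta(G)\gg1/\log n$. This follows from the solution of the Boston--Shalev conjecture by \L uczak--Pyber and Fulman--Guralnick \cite{LP,FG,FG4}. For cosets the proportion can be polynomially small, and we find the exponent.

\begin{theorem}\label{t:nonaffine}
Let $\eps>0$, and let $\cC=xG$ be a primitive coset whose degree $n$ is sufficiently large in terms of $\eps$. If $\gen{G,x}$ is not affine, then either $\cC$ is exceptional or $\delta(\cC)\ge n^{-1/3-\eps}$.
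\end{theorem}

The exponent $1/3$ is best possible, by Remark~\ref{r:third}. The three theorems rest on the following structural result, which applies at every polynomial scale.

\begin{theorem}\label{t:structure}
For every $\eps>0$ there is $c>0$ with the following property. Let $\cC=xG$ be a primitive coset of degree $n>c$ with $0<\delta(\cC)<n^{-\eps}$, and let $A=\gen{G,x}$. Then one of the following holds:
\begin{enumerate}
\item $A$ is affine, with point stabilizer contained in $\GamL_d(q)\wr S_t$, where $n=q^{dt}$ and $dt\le c$.
\item The socle of $A$ is $T^k$, where $T$ is simple of Lie type of rank $r$, and $rk\le c$.
\end{enumerate}
\end{theorem}

Next, we translate Theorem~\ref{t:main} into arithmetic. This removes from \cite[Corollary 1.3]{Gar} the assumption that the Galois closure is geometrically integral.

\begin{corollary}\label{c:arithmetic}
Let $f\colon \mathcal X\to\mathcal Y$ be a finite separable morphism of sufficiently large degree $n$ between normal geometrically integral varieties of dimension $d$ over $\F_\ell$, with arithmetic and geometric monodromy groups $A$ and $G$. Then one of the following holds:
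\begin{enumerate}
\item $f$ is exceptional.
\item There are fields $\F_\ell(\mathcal Y)\subseteq K\subset K'\subseteq\F_\ell(\mathcal X)$ such that the two outer extensions are exceptional or trivial, and the two monodromy groups of $K'/K$ are the same primitive Frobenius group.
\item For every $k$ coprime to $|A:G|$,
\[
|f(\mathcal X(\F_{\ell^k}))|\le\big(1-2n^{-2/3}\big)\ell^{kd}+O_f(\ell^{k(d-1/2)}).
\]
\end{enumerate}
\end{corollary}

\subsection{About the proof}
In a group, the identity fixes many points, and one can count the elements that resemble it, for instance the unipotent ones. In a coset we only know that \textit{some} element fixes two points, and we have no control on which. So the task is to produce many such elements from a single one.

We do this in two ways. The first is a coset version of Parker's lemma on cycles (Lemma~\ref{l:parker}), which bounds the number of factors in wreath products. The second keeps the $p'$-part of the element fixed and lets the $p$-part vary (Lemma~\ref{l:unipotent}). In an affine group of characteristic $p$, this preserves the eigenvalue $1$. In a group of Lie type it preserves the existence of a second fixed point, unless a centralizer has an orbit of parabolic type (Lemma~\ref{l:dichotomy}). As a result, we need information on maximal subgroups only for actions of very small degree.

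For affine groups we start, as in \cite{Gar}, from the generalized Fitting subgroup of a primitive linear group. We then look at the character by which a Borel subgroup acts on the highest weight line. If this character takes all possible values, the coset has many elements with eigenvalue $1$. For $\Omega_3(q)$ it takes only square values, and this is the source of \eqref{eq:example}.

The proofs depend on the Classification of Finite Simple Groups.

\subsection*{Notation}
The number of fixed points of $g$ is $\pi(g)$, and $\EE_S$ denotes the average over a set $S$. The set of elements of $\cC$ fixing $\omega$ is $\cC_\omega$. For a set $S$ of linear or semilinear maps, $\alpha(S)$ is the proportion of elements of $S$ fixing a nonzero vector. Logarithms are to base $2$. The constants implied by $O$ and $\ll$ depend only on parameters that have been declared bounded.

\section{Reduction to primitive cosets}

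We begin with three formulas for $\delta$. For affine groups, the second is \cite[Lemma 3.1]{Gar}.

\begin{lemma}\label{l:count}
Let $\cC=xG$ be a transitive coset on $\Omega$, and let $\omega\in\Omega$. Then
\begin{equation}\label{eq:delta}
\delta(\cC)=\EE_{\cC}\max(\pi-1,0)=\EE_{\cC_\omega}\Big(1-\frac1\pi\Big)=\sum_{\omega'}\EE_{\cC_{\omega,\omega'}}\frac1\pi,
\end{equation}
where $\omega'$ runs over representatives of the $G_\omega$-orbits on $\Omega\sm\{\omega\}$ with $\cC_{\omega,\omega'}\ne\varnothing$. In particular, $\cC$ is non-exceptional if and only if some element of $\cC$ fixes two points $\omega\ne\omega'$. In this case:
\begin{enumerate}
\item $\delta(\cC)\ge1/\max_{\cC}\pi\ge 1/n$.
\item $\delta(\cC)\ge 1/(2|G_\omega:G_{\omega,\omega'}|)$.
\item $\delta(\cC)\ge1/k$, where $k$ is the number of orbits of $G$ on $\Omega^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $y$ normalizes a permutation group $Y$. By double counting, $\EE_{yY}\pi$ is the number of $y$-invariant orbits of $Y$. Hence $\EE_\cC\pi=1$, which gives the first equality. Double counting also gives $\EE_\cC(\pi\varphi)=\EE_{\cC_\omega}\varphi$ for every function $\varphi$ invariant under $G$-conjugation, and the second equality follows. For the third, write $1-1/\pi(h)$ as the sum of $1/\pi(h)$ over the fixed points of $h$ other than $\omega$.

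Items (1) and (2) are now clear. Item (3) follows by convexity, since the average of $\pi$ on $\cC_{\omega,\omega'}$ is at most the number of orbits of $G_{\omega,\omega'}$ on $\Omega$.
\end{proof}

\begin{lemma}\label{l:layers}
Let $\cD_1,\dots,\cD_k$ be the layers of a maximal chain of blocks for $\cC$. Then $\delta(\cC)\ge\delta(\cD_i)$, with equality if all layers other than $\cD_i$ are exceptional. In particular, if $0<\delta(\cC)<n^{-1/2}$, then $\cC$ reduces to a primitive coset of degree greater than $n^{1/2}$.
\end{lemma}

\begin{proof}
Let $B$ be a block containing $\omega$. Let $\cD$ be the coset induced on the translates of $B$, and let $\cD'$ be the coset induced on $B$ by its stabilizer in $\cC$.

Clearly $\delta(\cC)\ge\delta(\cD)$. Equality holds if $\cD'$ is exceptional, because then an element has a fixed point in each block that it fixes. By the second formula in \eqref{eq:delta}, $\delta(\cC)\ge\delta(\cD')$. Equality holds if $\cD$ is exceptional, because then all fixed points of an element of $\cC_\omega$ lie in $B$. The first assertion follows by induction.

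If $0<\delta(\cC)<n^{-1/2}$, then some layer is non-exceptional. By Lemma~\ref{l:count}(1), every such layer has degree greater than $n^{1/2}$, so there is exactly one.
\end{proof}

The next lemma adapts Parker's lemma (see \cite{Cam}) to cosets. For groups, Cameron used this argument to recover the bound of \cite{IKS} on the proportion of $p$-singular elements.

\begin{lemma}\label{l:parker}
Let $\gen{Y,y}$ act on a finite set $\Sigma$, with $y$ normalizing $Y$, and let $c$ be a cycle of $y$. At least a proportion $1/|\Sigma|$ of the elements of $yY$ have a $Y$-translate of $c$ as a cycle.
\end{lemma}

\begin{proof}
View $c$ as an ordered tuple, and let $\mathcal O$ be its $Y$-orbit. Each member of $\mathcal O$ is a cycle of exactly $|Y|/|\mathcal O|$ elements of $yY$. So, on average, an element of $yY$ has one member of $\mathcal O$ among its cycles. No element has more than $|\Sigma|$, since a cycle of a given permutation is determined by its first entry.
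\end{proof}

\begin{lemma}\label{l:product}
Let $\cC$ be a non-exceptional transitive coset preserving a Cartesian decomposition $\Omega=\Delta_1\times\dots\times\Delta_t$, possibly permuting the factors. Then $\delta(\cC)\ge1/(2\sum_i|\Delta_i|)$.
\end{lemma}

\begin{proof}
Fix $\omega=(\omega_i)$, and let $\Sigma$ be the disjoint union of the sets $\Delta_i\sm\{\omega_i\}$. An element of $\cC_\omega$ has a second fixed point if and only if it has a cycle on $\Sigma$ meeting each $\Delta_i$ at most once. Now apply Lemma~\ref{l:parker} and \eqref{eq:delta}.
\end{proof}

\section{Preliminaries for groups of Lie type}

Fix a prime $p$. By a group of \textit{Lie type} we mean a quasisimple quotient of $O^{p'}(X_F)$, where $X$ is a simple algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. Its \textit{rank} is the rank of $X$. Its \textit{level} is the absolute value of the eigenvalues of $F$ on the character lattice. The finitely many groups such as ${}^2F_4(2)'$ are treated as sporadic.

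We call a finite group $Y$ \textit{reductive} if it is a central product of a $p'$-group and of central quotients of groups $O^{p'}(X_F)$, with $X$ connected reductive. We write $w(Y)$ for the order of its Weyl group. By the Bruhat decomposition, a Sylow $p$-subgroup of $Y$ has $w(Y)$ orbits on the set of all Sylow $p$-subgroups.

We will use the following theorem of Collins \cite{Col}, in a weak form.

\begin{theorem}[Collins]\label{t:collins}
Let $Y\le\GL_D(\overline{\F}_p)$ be finite, with $O_p(Y)=1$. Then $Y$ has an abelian normal subgroup whose product with the components of $Y$ of Lie type in characteristic $p$ has index at most $(2D)^{O(D)}$.
\end{theorem}

\subsection{Automorphisms}\label{s:aut}
Let $T=O^{p'}(X_F)$ be simple of rank $r$ and level $q$, with $X$ adjoint, and let $g\in\Aut(T)$. Then $g$ extends to a bijective endomorphism $\tilde g$ of $X$ commuting with $F$, which is unique up to powers of $F$ \cite[Section 2.5]{GLS}. Therefore
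\[
\gen{\tilde g,F}=\gen a\times\gen{F_1},
\]
where $a$ is an algebraic automorphism of order dividing $|g|$, and $F_1$ is a Steinberg endomorphism. The level of $F_1$ is $q^{1/e}$, for an integer $e=e(g)$ depending only on $gT$. We have $\C_T(g)\le \C_X(a)_{F_1}$. If $e=1$ we take $\tilde g=a$ and $F_1=F$, and we let $r_0(g)$ be the number of orbits of $a$ on the nodes of the Dynkin diagram.

Suppose $g$ is a $p'$-element. Then $\C_X(a)^\circ$ is reductive and contains all unipotent elements of $\C_X(a)$ \cite[Sections 8--9]{St}, so
\begin{equation}\label{eq:centralizer}
O^{p'}(\C_T(g))=O^{p'}\big((\C_X(a)^\circ)_{F_1}\big)
\end{equation}
is reductive. More generally, let $s$ be a $p'$-automorphism of a direct product $M$ of such simple groups. Then $\C_M(s)$ is isomorphic to a product of groups $\C_{T_i}(s_i)$, one for each cycle of $s$ on the factors, where $s_i$ is the first power of $s$ normalizing $T_i$. So $O^{p'}(\C_M(s))$ is reductive also in this case.

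\begin{lemma}\label{l:coprime}
Let $Z$ be a $p'$-subgroup of $T$.
\begin{enumerate}
\item $|Z|\le(2rq)^{O(r)}$.
\item Assume $r$ is bounded and $Z\le\C_T(g)$. Then $|Z|\ll q^{r/e(g)}$. If $e(g)=1$, then $|Z|\ll q^{r_0(g)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(2) By Theorem~\ref{t:collins}, applied in the adjoint representation, we may assume that $Z$ is abelian. Then $Z$ normalizes an $F_1$-stable maximal torus $S$ \cite[II.5.16]{SS}. Passing to a subgroup of bounded index, we may assume $Z\le S_{F_1}$. This gives the first bound.

Let $e(g)=1$. The group $X_1=\C_X(Z)^\circ$ is reductive of maximal rank, has $Z$ in its center, and is invariant under $F$ and $a$. After multiplying $a$ by an element of $(X_1)_F$, we may assume that $a$ normalizes a maximally split torus $S_1$ of $X_1$. Then $Z\le \C_{S_1}(a)_F$. On the root system, $a$ acts as an element of the Weyl group times a diagram symmetry $\gamma$. If $a$ fixes a vector, then $\gamma$ fixes the dominant vector in its Weyl orbit. Hence $\dim \C_{S_1}(a)\le r_0(g)$. As $\C_{S_1}(a)$ has boundedly many components, the second bound follows.

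(1) By (2) we may assume that $T$ is classical. Lift $Z$ to $\GL_m(Q)$, where $m\le2r+1$ and $Q\le q^2$. Then apply Theorem~\ref{t:collins}, noting that an abelian $p'$-subgroup of $\GL_m(Q)$ has order less than $Q^m$.
\end{proof}

\subsection{Counting in a Borel subgroup}

\begin{lemma}\label{l:borel}
Let $Y$ be reductive, let $U$ be a Sylow $p$-subgroup, and let $B=\N_Y(U)$. Let $y$ normalize $Y$ and $U$, and let $\Sigma\subseteq yB$ have size $\sigma|B|$. Then the $Y$-conjugates of $\Sigma$ cover a proportion at least $\sigma^2/w(Y)$ of $yY$. If $\Sigma$ is a union of cosets of $U$, they cover a proportion at least $\sigma/w(Y)$.
\end{lemma}

\begin{proof}
Let $\theta(g)$ be the number of Sylow $p$-subgroups of $Y$ normalized by $g$. By double counting and Cauchy--Schwarz, the proportion in question is at least
\[
\frac1{|B|}\sum_{g\in\Sigma}\frac1{\theta(g)}\ge\frac{|\Sigma|^2}{|B|\sum_{g\in\Sigma}\theta(g)}.
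\]
The average of $\theta$ on a coset $gU\subseteq yB$ is at most the number of $U$-orbits, which is $w(Y)$. So the last sum is at most $w(Y)|B|$ in general, and at most $w(Y)|\Sigma|$ in the second case.
\end{proof}

Let us say that a finite group $Y$ has \textit{dimension at most $D$} if $Y/\Z(Y)$ is a quotient of a finite subgroup of $\GL_D(\overline\F_p)$. This property passes to subgroups and quotients. A central product of groups of Lie type of ranks $r_i$ has dimension $O(\sum r_i)$.

Assume that $Y$ has dimension at most $D$ and $O_p(Y)=1$. Let $Y^*$ be the product of its Fitting subgroup and its components of Lie type in characteristic $p$. Then $Y^*$ is reductive and characteristic, and
\begin{equation}\label{eq:star}
|Y:Y^*|\cdot w(Y^*)\le(2D)^{O(D)}.
\end{equation}
Indeed, after semisimplifying we may apply Theorem~\ref{t:collins} to the linear group, and this bounds the index. The components of Lie type of the linear group have total rank at most $D$. The remaining components of $Y^*$ are involved in the quotient bounded by Theorem~\ref{t:collins}.

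The following lemma replaces the count of unipotent elements used in \cite{Gar}. See \cite{Tra} for related bounds on the proportion of $p$-elements in a linear group.

\begin{lemma}\label{l:unipotent}
Let $Y$ have dimension at most $D$, and let $h$ be an element of finite order normalizing $Y$. Let $z$ be the largest order of a $p'$-subgroup of $Y$ centralized by an element of $hY$. Then the proportion of elements of $hY$ whose $p'$-part is $Y$-conjugate to that of $h$ is at least $(2D)^{-O(D)}/z$.
\end{lemma}

\begin{proof}
Let $s$ and $u$ be the $p'$-part and the $p$-part of $h$, and let $C=\C_Y(s)$. The elements of $hY$ with $p'$-part $s$ are the $su'$, where $u'$ is a $p$-element of $uC$. Since $s$ has $|Y:C|$ conjugates, the required proportion equals the proportion of $p$-elements in $uC$.

Let $C_1/O_p(C)=(C/O_p(C))^*$. Choose a $u$-invariant Sylow $p$-subgroup $U$ of $C_1$, and put $B=\N_{C_1}(U)$. Since $B/U$ is a $p'$-group, the $p$-elements of $uB$ form a union of cosets of $U$, of density $1/|\C_{B/U}(u)|$. By Lemma~\ref{l:borel} and \eqref{eq:star}, applied modulo $O_p(C)$, it remains to see that $|\C_{B/U}(u)|\le z$.

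Let $Z$ be a complement to $U$ in the preimage of $\C_{B/U}(u)$. Then $Z$ acts coprimely on $\gen uU$ and stabilizes the coset $uU$. So it centralizes some $u_1\in uU$, and hence it centralizes $su_1\in hY$.
\end{proof}

\subsection{Modules}

\begin{lemma}\label{l:witt}
A quasisimple classical group with natural module $W$ over $\F_Q$ has at most $Q^{O(k^2)}$ orbits on $W^k\times(W^*)^k$.
\end{lemma}

\begin{proof}
For the full isometry group (or general linear group), Witt's lemma shows that an orbit is determined by the linear relations among the entries, together with their pairings and the values of the form. The quasisimple group has index at most $\max(Q,4)$.
\end{proof}

Let $E$ be a central product of groups of Lie type in characteristic $p$. Let $W$ be an absolutely irreducible $E$-module in characteristic $p$, with minimal field of definition $\F_Q$. The fixed space of a Sylow $p$-subgroup $U$ on $W$ is a line, on which $\N_E(U)$ acts through a subgroup of $\F_Q^\times$. We say that $W$ is \textit{full} if this subgroup is all of $\F_Q^\times$.

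\begin{lemma}\label{l:modules}
Let $R$ be of Lie type, of rank $r$ and level $s$. Let $W$ be a nontrivial absolutely irreducible module in characteristic $p$, of dimension $m$ and with minimal field $\F_Q$. Put $\rho=r\log s/\log Q$. Then $s\le Q^{\log m}$ and $m\ge\rho+1$. Moreover, one of the following holds, up to automorphisms of $R$:
\begin{enumerate}
\item $W$ is full.
\item $m\ge2\rho+3$.
\item $Q=s$, and $W$ is a $4$-dimensional module for $\SL_2(s)$.
\item $Q=s$ is odd, and $W$ is the symmetric square of the natural module for $\SL_2(s)$ or $\SL_3(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 5.4.6 and Remark 5.4.7]{KL}, $W$ is the tensor product of $b$ Galois twists of an irreducible module $W'$. Here $Q^b=s$ for untwisted groups, and $Q^b\in\{s,s^2,s^3\}$ in general. So $\rho\le rb$ and $m\ge(r+1)^b$, and the first two claims follow.

Assume that (2) fails, so that $m\le2rb+2$. If $b\ge2$, then $W'$ is the natural module for $\SL_2(Q^2)$, $\SL_2(Q^3)$ or $\SL_3(Q^2)$. The action on the highest weight line is then through the norm map, so $W$ is full.

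Let $b=1$. The modules of dimension at most $2r+2$ are read off from \cite{Lub} and Steinberg's tensor product theorem. Up to a twist, either their highest weight is fundamental, or they are the modules of dimension $3$ and $4$ for $A_1$ and of dimension $6$ for $A_2$. The latter give (3) and (4), because (2) holds for the $6$-dimensional module of ${}^2A_2(s)$. Finally, a Cartan subgroup of the simply connected group is the product of the groups $\F_{s^{|I|}}^\times$, as $I$ runs over the orbits of $F$ on the nodes. The fundamental weight of a node in $I$ maps it onto $\F_{s^{|I|}}^\times$, and the corresponding module is defined over $\F_{s^{|I|}}$. So fundamental modules are full.
\end{proof}

\subsection{Primitive linear groups}\label{s:linear}
Let $L\le\GL(V_1)$ be irreducible and primitive over $\F_p$. Let $\F_q$ be a maximal subfield of $\End(V_1)$ normalized by $L$. Put $d=\dim_{\F_q}V_1$, so that $L\le\GamL_d(q)$, and put $L_1=L\cap\GL_d(q)$. We recall the standard structure theory; see \cite[Section 4]{Gar}.

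Every normal subgroup of $L$ contained in $L_1$ acts homogeneously, with absolutely irreducible constituents over $\F_q$. The generalized Fitting subgroup of $L_1$ is $\Z(L_1)\circ R_1\circ\dots\circ R_l$, where $\Z(L_1)$ consists of scalars and each $R_i$ is extraspecial or quasisimple. Its constituent is $W_1\otimes\dots\otimes W_l$, where $W_i$ is an absolutely irreducible $\F_qR_i$-module of dimension $d_i\ge2$. In particular $\prod d_i\le d$ and $l\le\log d$.

Let $E_p(L)$ be the product of the $R_i$ of Lie type in characteristic $p$. For $d\ge2$ we have
\begin{equation}\label{eq:index}
|L:\Z(L_1)E_p(L)|\le(d\log q)^{O(\log d)}\prod m_i!,
\end{equation}
where the product is over those $i$ for which $R_i/\Z(R_i)$ is an alternating group $A_{m_i}$. To see this, note that $|L:L_1|\le\log q$, and that $L_1/\Z(L_1)$ acts faithfully on the generalized Fitting subgroup, permuting the factors. A factor of $E_p(L)$ contributes $|\Out(R_i)|\ll d^2\log q$, by Lemma~\ref{l:modules}. An extraspecial factor contributes at most $d_i^{O(\log d_i)}$. So does a sporadic or cross-characteristic factor, by the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}.

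\section{Proof of the theorems modulo preliminary results}\label{s:proof}

Suppose that $\cC=xG$ is primitive and $A=\gen{G,x}$ is affine. Then we may write $A=V\rtimes A_0$ and $G=V\rtimes G_0$, with $x\in A_0$. By \eqref{eq:delta},
\[
\tfrac12\alpha(xG_0)\le\delta(\cC)\le\alpha(xG_0).
\]
Choose a decomposition $V=V_1\oplus\dots\oplus V_t$ permuted by $A_0$, with $t$ maximal. Then $A_0\le L\wr S_t$, where $L$ is the primitive group induced on $V_1$ by its stabilizer. Define $q$ and $d$ as in Section~\ref{s:linear}, so that $n=q^{dt}$. We keep this notation whenever $A$ is affine.

The following three results are proved in Sections~\ref{s:simple}, \ref{s:large} and \ref{s:bounded}.

\begin{proposition}\label{p:simple}
Let $L$ be a primitive group of degree $n$, almost simple or of diagonal type, with socle $M=T^j$ and $j$ bounded. Let $y\in L$, and assume that $yM$ is not exceptional.
\begin{enumerate}
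\item If $T$ is alternating of degree $r$, or of Lie type of rank $r$, then $\delta(yM)\ge n^{-o(1)}$ as $r\to\infty$.
\item If $T$ is of Lie type of bounded rank, then $\delta(yM)\gg n^{-1/3}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:large}
Let $\cC$ be a non-exceptional primitive affine coset, with $t$ bounded. Then $\delta(\cC)\ge n^{-o(1)}$ as $d\to\infty$.
\end{proposition}

\begin{proposition}\label{p:bounded}
Let $\cC$ be a primitive affine coset with $t=1$, with $d$ bounded and with $q$ sufficiently large. Assume that some $1\ne y\in xG_0$ fixes more than $n^{1/2}$ vectors. Then either $\delta(\cC)\ge n^{-1/2}$ or $\cC$ is orthogonal.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:structure} and \ref{t:nonaffine} assuming Propositions~\ref{p:simple} and \ref{p:large}]
Fix $\eps>0$, and consider primitive cosets with $0<\delta(\cC)<n^{-\eps}$ and $n\to\infty$. If $A$ is affine, then $t$ is bounded by Lemma~\ref{l:product}, and so $d$ is bounded by Proposition~\ref{p:large}.

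Assume that the socle $N$ of $A$ is nonabelian. Since $A/G$ is cyclic, $N\le G$. By \cite{Row}, every automorphism of a nonsolvable group centralizes a nontrivial element. So if $N$ were regular, every element of $\cC_\omega$ would have a second fixed point, and $\delta(\cC)\ge1/2$ (as observed in \cite{Pav}). Hence, by the O'Nan--Scott theorem \cite{LPS}, we have $\Omega=\Delta^t$, $N=M^t$ and $A\le L\wr S_t$. Here $L$ is primitive on $\Delta$, almost simple or diagonal, with socle $M=T^j$. By Lemma~\ref{l:product}, $t$ is bounded.

We claim that $j$ is bounded. Let $j\ge2$, so that $n=|T|^{(j-1)t}$. The $jt$ simple factors of $N$ are partitioned into $t$ sets of size $j$, which we call strips. The support of an element of $N_\omega$ is a union of strips.

Suppose that some $h\in\cC_\omega$ has a cycle on the simple factors that is not a union of strips. By Lemma~\ref{l:parker}, the same holds for a proportion at least $1/(jt)$ of $\cC_\omega$. Each such element centralizes some $v\in N$ whose support is that cycle, and so it fixes $\omega^v\ne\omega$. Then $\delta(\cC)\ge1/(2jt)\gg1/\log n$, a contradiction.

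Therefore, for every $h\in\cC_\omega$, the first power of $h$ stabilizing a given strip permutes its $j$ factors cyclically. On $\Delta$ this power acts as a pair $(\phi,\tau)\in\Aut(T)\times S_j$, with $\tau$ a $j$-cycle. It fixes the point represented by $(v_1,\dots,v_j)$, where $v_1=1$, if and only if there is $a\in T$ with $v_i^\phi=av_{i\tau}$ for all $i$. Since $a$ determines the point, there are at most $|T|$ fixed points on $\Delta$. So $\pi(h)\le|T|^t$, and Lemma~\ref{l:count}(1) gives $\delta(\cC)\ge n^{-1/(j-1)}$. This proves the claim.

Now $|A:N|\le(jt)!\,|\Out(T)|^{jt}\le(\log n)^{O(1)}$. Choose $h\in\cC$ fixing two points, which we may assume to differ in the first coordinate. Let $k$ be the length of the cycle of $h$ through this coordinate, and let $y\in L$ be the permutation induced there by $h^k$. Then $yM$ is not exceptional. As $g$ runs over $hN$, the permutation induced by $g^k$ on the first coordinate is uniformly distributed in $yM$. If it is a derangement, so is $g$. Hence
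\begin{equation}\label{eq:socle}
\delta(\cC)\ge\delta(hN)/|G:N|\ge\delta(yM)/(\log n)^{O(1)}.
\end{equation}
Since $|T|\to\infty$, Proposition~\ref{p:simple}(1) shows that $T$ is of Lie type of bounded rank. This proves Theorem~\ref{t:structure}. Taking $\eps=1/3$ above, Theorem~\ref{t:nonaffine} follows from \eqref{eq:socle} and Proposition~\ref{p:simple}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sqrt} assuming Propositions~\ref{p:simple}--\ref{p:bounded}]
The function $g$ is decreasing, and $g(n)\le n^{-1/2}$. So, by Lemma~\ref{l:layers}, we may assume that $\cC$ is primitive and $0<\delta(\cC)<n^{-1/2}$. We must show that $\cC$ is orthogonal, or is a Frobenius group, or is a group with $\delta(\cC)\ge g(n)$. By Theorem~\ref{t:nonaffine}, $A$ is affine, and by the previous proof $d$ and $t$ are bounded.

\textbf{Case 1:} Every nonidentity element of $\cC$ fixes at most $n^{1/2}$ points. By Lemma~\ref{l:count}(1) we have $1\in\cC$, so $\cC=G$. Clearly $G$ is not regular. If $G$ is not Frobenius, then some two-point stabilizer is nontrivial, and the last formula in \eqref{eq:delta} gives
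\[
\delta(G)\ge\frac1{2n}+\frac1{2n^{1/2}}=g(n).
\]

\textbf{Case 2:} Some $1\ne y\in xG_0$ fixes more than $n^{1/2}$ vectors. If $t=1$, then $\cC$ is orthogonal by Proposition~\ref{p:bounded}. If $t\ge3$, then Lemma~\ref{l:product} gives $\delta(\cC)\gg n^{-1/3}$, a contradiction.

Let $t=2$, and put $m=|V_1|=n^{1/2}$. Then $y$ stabilizes $V_1$ and $V_2$, and has a nonzero fixed vector in each. We may assume that $y$ is nontrivial on $V_1$. The elements of $\cC$ that do not interchange the two summands make up at least half of $\cC$. They induce a transitive coset $\cD$ on $V/V_2$, and $\delta(\cC)\ge\delta(\cD)/2$. If $1\notin\cD$, then each element of $\cD$ fixes at most $m/2$ points, so $\delta(\cD)\ge2/m$. If $1\in\cD$, then $\cD$ is a group, which is not Frobenius because of $y$. Then $\delta(\cD)>2/m$ by the theorem of Guralnick--Wan for groups. In both cases $\delta(\cC)\ge n^{-1/2}$, a contradiction.
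\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Theorem~\ref{t:sqrt}]
By Lemma~\ref{l:layers}, it suffices to show that $\delta(\cC)\ge2/q^2$ for an orthogonal coset $\cC$ of degree $q^3$. No element of $yZ\Omega_3(q)$ has determinant $1$. So $1\notin\cC$, and $\pi\le q^2$ on $\cC$. The fixed plane of $y$ contains a vector of square norm and a vector of nonsquare norm. These lie in different orbits of $\GamO_3(q)$, since exactly one of their orthogonal complements is anisotropic. So the last sum in \eqref{eq:delta} has at least two terms, each at least $1/q^2$.
\end{proof}

\section{Almost simple and diagonal groups}\label{s:simple}

This section is devoted to Proposition~\ref{p:simple}. Let $L$ act on $\Delta$, fix $\omega\in\Delta$, and put $H=M_\omega$. Note that $H$ projects injectively to each simple factor of $M$.

\subsection{Alternating groups}
Let $T=A_r$ with $r\to\infty$, and assume first $j=1$. By \cite{LP}, the transitive subgroups of $S_r$ other than $A_r$ and $S_r$ cover a proportion $o(1)$ of $S_r$. So either $\delta(yM)\to1$, or $\Delta$ is the set of $k$-subsets for some $k<r/2$. In the latter case $k\le\log n$, and $M$ has $O(k^4)$ orbits on $\Delta^3$. We conclude by Lemma~\ref{l:count}(3).

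Let $j\ge2$. We may take $y=(\phi,\tau)\in S_r\times S_j$, where $\phi$ is trivial or a transposition. Let $v\in T$ be a product of two disjoint $j$-cycles, disjoint from $\phi$. If $\tau$ is a $j$-cycle, say $\tau=(1\,2\cdots j)$, then $y$ fixes the point represented by $(v,v^2,\dots,v^j)$. Otherwise, $y$ fixes the point represented by the tuple equal to $v$ on one cycle of $\tau$ and to $1$ elsewhere. In both cases this point differs from $\omega$, and its $H$-orbit has size at most $r^{2j}=n^{o(1)}$. We conclude by Lemma~\ref{l:count}(2).

\subsection{A dichotomy}
From now on, $T$ is of Lie type in characteristic $p$, of rank $r$ and level $q$. Choose $h\in yM$ fixing $\omega$ and another point $\omega'$. Let $s$ and $u$ be the $p'$-part and the $p$-part of $h$, and put
\[
C=\C_M(s),\qquad R=O^{p'}(C).
\]
By Section~\ref{s:aut}, $R$ is reductive. Let $z$ be the largest order of a $p'$-subgroup of $H$ centralized by an element of $hH$. This number does not depend on the choice of $\omega$.

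\begin{lemma}\label{l:dichotomy}
One of the following holds:
\begin{enumerate}
\item $\delta(yM)\ge(2r)^{-O(r)}/z$.
\item $R_\omega$ is a proper subgroup of $R$ of index prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all elements of $hH$ with $p'$-part $s$ have a second fixed point, then (1) follows from Lemma~\ref{l:unipotent} and \eqref{eq:delta}. So we may assume that there is a $p$-element $u'\in uC_\omega$ such that $su'$ fixes only $\omega$. The orbit $\omega^C$ is fixed pointwise by $s$ and is invariant under $u'$. Hence $|\omega^C|\equiv1\pmod p$, and $|R:R_\omega|$ is prime to $p$.

By symmetry, we may also assume $|\omega'^C|\equiv1\pmod p$. This orbit is invariant under $uC$, so it contains a fixed point of $u'$. Therefore $\omega'\in\omega^C$.

Suppose $R=R_\omega$, so that $R$ acts trivially on $\omega^C$. The $p$-elements $uR$ and $u'R$ lie in the same coset of the $p'$-group $C/R$, so they are conjugate under $C$. But on $\omega^C$ the first has at least two fixed points and the second has only one. This contradiction proves (2).
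\end{proof}

\subsection{Large rank}

\begin{lemma}\label{l:anyrank}
We have $\delta(yM)\ge(2rq)^{-O(r)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:coprime}(1), we may assume that Lemma~\ref{l:dichotomy}(2) holds. Choose a $u$-invariant Sylow $p$-subgroup $U$ of $R_\omega$. It is a Sylow subgroup of $R$, and we view it as a chamber of the building of $R$. Since $U$ is transitive on the opposite chambers, some $u_1\in uU$ stabilizes an apartment containing $U$. So $u_1$ permutes the simple reflections.

For each orbit $I$ of $u_1$ on the simple reflections, let $U_I$ be the conjugate of $U$ by the longest element of $\gen I$. It is normalized by $u_1$. The groups $U$ and $U_I$, for all $I$, generate $R$. So we can choose $I$ with $U_I\not\le R_\omega$. The diagram of $I$ is vertex-transitive, hence its components have at most two nodes. It follows that $|U:U\cap U_I|\le q^{O(r)}$.

The $p$-group $\gen{u_1}U_I$ fixes a point of the orbit $\omega^R$, whose size is prime to $p$. This point is not $\omega$. Thus every element of $\Sigma=u_1(U\cap U_I)$ is a $p$-element with two fixed points in $\omega^R$.

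By Schur--Zassenhaus, $|C:R|\cdot|\N_R(U):U|=|\N_C(U):U|$ is the order of a $p'$-subgroup of $M$. So it is at most $(2rq)^{O(r)}$. Also $w(R)\le(2r)^{O(r)}$. By Lemma~\ref{l:borel}, the $R$-conjugates $u''$ of elements of $\Sigma$ cover a proportion at least $(2rq)^{-O(r)}$ of $uC$. As in the proof of Lemma~\ref{l:unipotent}, the $M$-conjugates of the elements $su''$ cover at least the same proportion of $yM$. They all have two fixed points, and we conclude by \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:simple}(1)]
We may assume that $T$ is classical. By Lemma~\ref{l:anyrank}, we are done whenever $\log n\gg r^{3/2}\log q$. This holds if $j\ge2$, and more generally if $|T|<n^9$.

In the remaining cases, by Liebeck's theorem \cite{Lie}, $\Delta$ is one of the following:
\begin{itemize}
\item[$\diamond$] an orbit of subspaces of the natural module, of dimension or codimension $k$, where $k$ is at most half of the dimension;
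\item[$\diamond$] an orbit of pairs of subspaces, of dimension and codimension $k$;
\item[$\diamond$] an orbit of quadratic forms polarizing to a given symplectic form, in which case we set $k=1$.
\end{itemize}
In all cases $\log n\gg kr\log q$, so we may assume $k\le r^{1/2}$. By Lemma~\ref{l:witt}, $T$ has at most $q^{O(k^2)}=n^{o(1)}$ orbits on $\Delta^3$. (In the last case we apply the lemma to the orthogonal group $H$, which acts on $\Delta$ as on a set of vectors.) Now use Lemma~\ref{l:count}(3).
\end{proof}

\subsection{Bounded rank}
Let now $r$ be bounded. By Lemma~\ref{l:count}(1), we may assume that $q$ is large.

\begin{lemma}\label{l:nonparabolic}
If $O_p(H)=1$, then $\delta(yM)\gg1/z$.
\end{lemma}

\begin{proof}
We first show that $|O_p(\C_H(s))|$ is bounded. Let $E$ be the product of the components of $H$ of Lie type in characteristic $p$. By \eqref{eq:star}, it suffices to show that $P=O_p(\C_H(s))\cap E$ is trivial. Since $\Z(E)$ is a $p'$-group, each $p$-element of $\C_{E/\Z(E)}(s)$ lifts to $\C_E(s)$. So $P$ embeds as a normal $p$-subgroup in $O^{p'}(\C_{E/\Z(E)}(s))$. This group is reductive, whence $P=1$.

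We may assume that Lemma~\ref{l:dichotomy}(2) holds. By Tits' lemma \cite[Theorem 2.6.7]{GLS}, a proper subgroup of $R$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup. The unipotent radical of this parabolic is then normal in $R_\omega$, which is normal in $\C_H(s)$. So the radical has bounded order.

It follows that, in one of the factors $\C_{T_i}(s_i)$ of $C$, the endomorphism $F_1$ in \eqref{eq:centralizer} has bounded level. Then $\C_{T_i}(s_i)$ has bounded order. So does $\C_H(h)$, which embeds in it. Thus the $H$-class of $h$ covers a proportion $\gg1$ of $hH$, and $\delta(yM)\gg1$ by \eqref{eq:delta}.
\end{proof}

In the next two lemmas, $M=T=O^{p'}(X_F)$ with $X$ adjoint.

\begin{lemma}\label{l:inndiag}
If $y\in X_F$, then $\delta(yT)\gg1$.
\end{lemma}

\begin{proof}
Let $S$ be an $F$-stable maximal torus. We have $S_FT=X_F$, and all but a proportion $O(1/q)$ of $S_F$ is regular. So the conjugates of $S\cap yT$ cover a proportion $\gg1$ of $yT$. If no element of $S\cap yT$ has exactly one fixed point, we are done by \eqref{eq:delta}.

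Otherwise, the unique fixed point of such an element is fixed by $S\cap T$. If this happens for every $S$, then all semisimple elements of $T$ have a fixed point, and $\delta(T)\ll1/q$. For large $q$ this contradicts the bound $\delta(T)\gg1$ of \cite{FG}.
\end{proof}

\begin{lemma}\label{l:parabolic}
If $H$ is parabolic and $y\notin X_F$, then $\delta(yT)\gg n^{-1/3}$.
\end{lemma}

\begin{proof}
We identify $\Delta$ with the set of $F$-fixed points of a flag variety, of dimension $k$ say, so that $n\ge q^k$. The fixed points of $g\in yT$ are fixed by the endomorphism $F_1$ attached to $g$. So $\pi(g)\ll q^{k/e}$, where $e=e(y)$. If $e\ge3$, we are done by Lemma~\ref{l:count}(1).

Let $e\le2$. Since $y\notin X_F$, the group $T$ is not a Suzuki or Ree group. We may assume that $\tilde y$ stabilizes an $F$-stable Borel subgroup and an $F$-stable maximal torus $S$ in it. Let $B=U(S\cap T)$ be the corresponding Borel subgroup of $T$. Let $\lambda$ be the sum of the positive coroots, so that $\lambda(\xi)\in S\cap T$ for $\xi\in\F_q^\times$.

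Take $g\in y(S\cap T)$. Then $g^2$ is induced by an algebraic automorphism, so it centralizes $\lambda(\xi)$, and $g^{12}\in S$. Hence
\[
(g\lambda(\xi))^{12}=g^{12}\big(\lambda(\xi)\lambda(\xi)^g\big)^6.
\]
We may choose $\tilde g$ of level $1$ or $q^{1/2}$. So the value of a positive root on this element has the form $c\,\xi^i$, with $0<i\ll q^{1/2}$. It follows that $\C_U(g\lambda(\xi))=1$ for all but $O(q^{1/2})$ values of $\xi$.

Therefore, at least half of the $g\in y(S\cap T)$ satisfy $\C_U(g)=1$. For such $g$, all elements of $gU$ are conjugate to $g$. Moreover, $g$ normalizes two opposite Borel subgroups, so it fixes two points of $\Delta$. By Lemma~\ref{l:borel} and \eqref{eq:delta}, $\delta(yT)\gg1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:simple}(2)]
If $j\ge2$, then $H\cong T$. Lemmas~\ref{l:nonparabolic} and \ref{l:coprime} give $\delta(yM)\gg q^{-r}\gg|T|^{-1/3}\ge n^{-1/3}$.

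Let $j=1$. If $O_p(H)\ne1$, then $H$ is parabolic, by primitivity and the Borel--Tits theorem. So, by Lemmas~\ref{l:inndiag} and \ref{l:parabolic}, we may assume that $O_p(H)=1$ and $y\notin X_F$. By Lemmas~\ref{l:nonparabolic} and \ref{l:coprime},
\begin{equation}\label{eq:bounded}
\delta(yT)\gg\begin{cases}q^{-r/2}&\text{if } e(y)\ge2,\\ q^{-r_0(y)}&\text{if } e(y)=1.\end{cases}
\end{equation}
In the second case $y$ involves a graph automorphism. So $r_0(y)$ equals $\lceil r/2\rceil$ in type $A_r$ with $r\ge2$, equals $r-1$ in type $D_r$ (or $2$ for triality), and equals $4$ in type $E_6$.

On the other hand, $n\gg q^\kappa$, where $\kappa$ is as follows. We view $A_3$ as $D_3$.
\[
\begin{array}{c|ccccc}
T& A_1& A_r,{}^2A_r\ (r\ne1,3)& D_r,{}^2D_r\ (r\ge3)& E_6,{}^2E_6&\text{others}\\ \hline
\kappa&3/2&2r&3r-3&12&3r/2
\end{array}
\]
There is one exception: $T$ may be $\mathrm P\Omega^\pm_{2r}(q)$ acting, up to triality, on an orbit of nonsingular $1$-spaces, and then $\kappa=2r-1$.

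The last two columns follow from the minimal permutation degrees of $T$. For the first three, let $H\le K$, with $K$ maximal in $T$. If $K$ is parabolic, then $H\cap O_p(K)=1$, so $n\gg|T:K|^2$, which is enough. If $|K|^3<|T|$, then $n>|T|^{2/3}$, which is also enough. The other subgroups $K$ are listed in \cite{AB}. They all have index $\gg q^\kappa$, except for the stabilizer of a nonsingular $1$-space. In that case, either $|K:H|\gg q^{2r-3}$, or $H$ contains $K'$, and then $H=\N_T(H)=K$ by primitivity.

Comparing with \eqref{eq:bounded}, we get $\delta(yT)\gg n^{-1/3}$, unless $e(y)=1$ and $\omega=\gen v$ is a nonsingular $1$-space for $\mathrm P\Omega_{2r}^\pm(q)$, with $r\ge3$. In this case we may represent $y$ by an isometry fixing $v$. Let $Y=\Omega_{2r-1}(q)$ be the stabilizer of $v$; its image has index at most $2$ in $H$. A Borel subgroup of $Y$ stabilizes a unique singular line $\gen{v'}\le v^\perp$, and induces all of $\F_q^\times$ on it. By Lemma~\ref{l:borel}, a proportion $\gg1/q$ of $yY$ fixes a nonzero singular vector $v''\in v^\perp$. These elements also fix $\gen{v+v''}\in\Delta$. So $\delta(yT)\gg1/q\gg n^{-1/3}$.
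\end{proof}

\begin{remark}\label{r:third}
Let $T=\SL_2(q)$ with $q\ge 4$ even. Let $G=T\times T$ act on $T$ by left and right multiplication, and let $x$ be inversion. Then $xG$ is primitive of degree $n=q^3-q$. The map $v\mapsto av^{-1}b$ fixes $v$ if and only if $(va^{-1})^2=ba^{-1}$. The nonsquares of $T$ are its $q^2-1$ involutions, so $\delta(xG)=1/q<n^{-1/3}$.
\end{remark}

\section{Affine groups of large dimension}\label{s:large}

Here we prove Proposition~\ref{p:large}. So $t$ is bounded, $d\to\infty$, and some $y\in xG_0$ fixes a nonzero vector. We use the notation of Section~\ref{s:linear} for $L$.

Call $R_i$ \textit{large} if $R_i/\Z(R_i)$ is alternating of degree greater than $d^{2/3}$, or of Lie type in characteristic $p$ of rank greater than $d^{2/3}$. In this case $W_i$ is the fully deleted permutation module or, up to automorphisms, the natural module. Indeed, the dimension of any other nontrivial module is at least a constant times the square of the degree or rank \cite[Sections 5.3--5.4]{KL}. Since $\prod d_i\le d$, at most one factor is large.

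Let $E_L$ be the large factor if there is one, and let $E_L=E_p(L)$ otherwise. Then $E_L$ is normal in $L$, and
\[
|L:E_L|\le q^{o(d)}.
\]
If there is no large factor, this is \eqref{eq:index}. If $R_i$ is large, it follows from $\C_{L_1}(R_i)\le\GL_{d/d_i}(q)$ and $d/d_i\ll d^{1/3}$.

Let $E$ be the derived subgroup of $A_0\cap E_L^t$. The projections of $A_0\cap E_L^t$ to the $t$ coordinates are normal in $L$. So, modulo $\Z(E_L)^t$, this group is a subdirect product of nonabelian simple groups. It follows that $E$ is a central product of at most $t\log d$ quasisimple groups, whose simple quotients occur in $E_L$. Moreover $|\Z(E)|\le q^t$, and
\[
|A_0:E|\le t!\,|L:E_L|^tq^t=n^{o(1)}.
\]
Since $E\le G_0$, it is enough to prove that $\alpha(yE)\ge n^{-o(1)}$. We may assume $E\neq1$. Note that an element has eigenvalue $1$ if and only if its $p'$-part does.

\textbf{Case 1:} There is no large factor. The components of $E$ have rank at most $d^{2/3}$. By Lemma~\ref{l:modules}, they have level at most $q^{\log d}$. So Lemmas~\ref{l:unipotent} and \ref{l:coprime}(1) give
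\[
\alpha(yE)\ge q^{-O(d^{2/3}\log^2d)}=n^{-o(1)}.
\]

In the other two cases $E_L$ is quasisimple. Then $E$ has at most $t$ components, and exactly one of them acts nontrivially on each $V_i$.

\textbf{Case 2:} $E_L$ is a large classical group, with natural module $\F_Q^m$. Over $\F_p$, the module $V_1$ is a sum of $c$ copies of the natural module or of its dual, so $n=Q^{mct}$. If $c>m^{1/2}$, the same two lemmas give $\alpha(yE)\ge q^{-t}(mQ)^{-O(m)}=n^{-o(1)}$. If $c\le m^{1/2}$, then by Lemma~\ref{l:witt} the group $E$ has at most $Q^{O(c^2)}=n^{o(1)}$ orbits on $V^2$. We conclude by applying Lemma~\ref{l:count}(3) to the coset $y(V\rtimes E)$.

\textbf{Case 3:} $E_L=A_m$ is large. Write $E=E_1\times\dots\times E_k$, with $E_i\cong A_m$ and $k\le t$. Let $\Lambda_i$ be the natural $E_i$-set, identified with the set of its point stabilizers, so that $\gen{E,y}$ acts on $\bigsqcup\Lambda_i$. Let $D_i$ be the fully deleted permutation module for $E_i$ over $\F_p$, and put $K_i=\Hom_E(D_i,V)$. Then $\gen{E,y}$ acts on
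\[
V\cong\bigoplus_iD_i\otimes K_i,\qquad \widetilde V=\bigoplus_i\F_p\Lambda_i\otimes K_i,\qquad K=\bigoplus_iK_i,
\]
and $E$ is trivial on $K$. The module $\widetilde V$ has a filtration whose factors are $V$ and at most two copies of $K$.

Suppose that $y$ fixes a nonzero vector $(v_i)\in K$. Choose distinct points $a_i,b_i\in\Lambda_i$. After multiplying $y$ by an element of $E$, we may assume that $y$ permutes the ordered pairs $(a_i,b_i)$. Then $y$ fixes the nonzero vector $\sum(a_i-b_i)\otimes v_i$ of $V$. Its $E$-orbit has size at most $m^{2t}=n^{o(1)}$, and we are done by Lemma~\ref{l:count}(2).

Otherwise, an element of $yE$ has eigenvalue $1$ on $V$ if and only if it has eigenvalue $1$ on $\widetilde V$. Now $\widetilde V$ is the direct sum of $km$ subspaces permuted by $\gen{E,y}$, each of size at most $n^{1/(m-2)}$. Lemma~\ref{l:product}, applied to $y(\widetilde V\rtimes E)$, gives
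\[
\alpha(yE)\ge\frac1{2km\,n^{1/(m-2)}}=n^{-o(1)}.
\]
This completes the proof of Proposition~\ref{p:large}.\qed

\section{Affine groups of bounded dimension}\label{s:bounded}

Here we prove Proposition~\ref{p:bounded}. So $A_0=L\le\GamL_d(q)$, with $d$ bounded and $q\to\infty$. We assume $\delta(\cC)<q^{-d/2}$, and we will show that $\cC$ is orthogonal.

A semilinear map that is not linear fixes at most $q^{d/2}$ vectors. Hence $y$ is linear, and
\begin{equation}\label{eq:half}
d/2<\dim\C_V(y)<d.
\end{equation}
In particular $d\ge3$.

Put $E=E_p(L)$, and renumber so that $E=R_1\circ\dots\circ R_l$. Then $E\le G_0$, since $E$ is perfect. Let $Z$ be the group of scalars in $G_0$. By \eqref{eq:index}, $|G_0:ZE|\le q^{o(1)}$.

The module $V$ is a sum of copies of $W=W_1\otimes\dots\otimes W_l$. Let $\F_{Q_i}$ be the minimal field of $W_i$, write $q=Q_i^{k_i}$, and let $\rho_i$ be the number attached to $W_i$ in Lemma~\ref{l:modules}. The minimal field $\F_Q$ of $W$ is the compositum of the $\F_{Q_i}$. By Lemmas~\ref{l:unipotent} and \ref{l:coprime}(2), we have $\alpha(yE)\gg q^{-\sum\rho_i/k_i}$. Since $|G_0:E|\le q^{1+o(1)}$, our assumption forces
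\begin{equation}\label{eq:small}
d\le2+\sum_{i=1}^l\frac{2\rho_i}{k_i}+o(1).
\end{equation}
In particular $l\ge1$.

\subsection{Reduction to three modules}

\begin{lemma}\label{l:notfull}
$W$ is not full.
\end{lemma}

\begin{proof}
Write $V=W\otimes W'$, with $E$ acting trivially on $W'$, and let $W_0$ be an $\F_Q$-form of $W$. The $\F_Q$-span of $E$ is $\End(W_0)$, and it is normalized by $y$. By Skolem--Noether, $y=y_1\otimes y_2$, with $y_1\in\GL(W_0)$ and $y_2\in\GL(W')$.

For $\mu\in\overline\F_q^\times$, let $a_\mu$ and $b_\mu$ be the proportions of eigenvalues of $y_1$ and of $y_2$ equal to $\mu$. By \eqref{eq:half}, $\sum_\mu a_\mu b_{1/\mu}>1/2$. So there is $\mu$ with $a_\mu>1/2$. It satisfies $b_{1/\mu}>0$, for otherwise the sum would be at most $1-a_\mu$. Since $\mu$ is unique, it lies in $\F_Q$. After rescaling $y_1$ by $\mu^{-1}$ and $y_2$ by $\mu$, we still have $y_1\in\GL(W_0)$, and $y_2$ fixes a nonzero vector $v'$.

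Let $U$ be a Sylow $p$-subgroup of $E$, and let $v\in W_0$ span its fixed space on $W$. Some element of $yE$ normalizes $U$, and it multiplies $v\otimes v'$ by a scalar in $\F_Q^\times$. If $W$ is full, we can arrange for this scalar to be $1$. The Borel subgroup of $ZE$ stabilizes the line $\gen{v\otimes v'}$, and $U$ acts trivially on it. So Lemma~\ref{l:borel} gives $\alpha(yZE)\gg1/q$. Then $\delta(\cC)\ge q^{-1-o(1)}$, which is impossible as $d\ge3$.
\end{proof}

\begin{lemma}\label{l:three}
We have $V=W=W_1$, and one of the following holds:
\begin{enumerate}
\item $q=Q$, and $V$ is a $4$-dimensional module for $\SL_2(q)$.
\item $q=Q$ is odd, and $V$ is the symmetric square of the natural module for $\SL_3(q)$.
\item $q\in\{Q,Q^2\}$ is odd, $d=3$ and $E=\Omega_3(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:notfull}, for each $i$ either $k_i\ge2$ or $W_i$ is not full. In both cases Lemma~\ref{l:modules} gives $2\rho_i/k_i\le d_i-1$. So \eqref{eq:small} yields
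\[
d\le2+\sum_i(d_i-1).
\]
Since $\prod d_i$ divides $d$, either $l=1$ and $d=d_1$, or $l=2$, $d_1=d_2=2$ and $d=4$.

In the second case, each $W_i$ is a natural module for $\SL_2(Q_i)$. So it is full, $\rho_i=1$ and $k_i\ge2$. By \eqref{eq:small}, $k_1=k_2=2$. Then $Q_1=Q_2=Q$ and $W$ is full, a contradiction.

So $V=W_1$. Item (1) of Lemma~\ref{l:modules} is excluded by Lemma~\ref{l:notfull}, and item (2) by \eqref{eq:small}. The remaining items give the three cases, and the restrictions on $q$ follow from \eqref{eq:small}.
\end{proof}

In cases (1) and (2), only inner-diagonal automorphisms of $E$ preserve the isomorphism class of $V$. So $y$ is a scalar $\lambda$ times the image of a matrix $g$ in $\GL_2(q)$ or $\GL_3(q)$.

In case (1), $V$ is a twist of the symmetric cube of the natural module, with $p\ge5$, or a tensor product of two twists of the natural module. Suppose that $g$ is not scalar. If $g$ has distinct eigenvalues, then the four eigenvalues of $y$ split into two pairs of distinct values. Otherwise, $y$ has at most two Jordan blocks. Either way $\dim\C_V(y)\le2$. This contradicts \eqref{eq:half}, as does a scalar $g$.

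In case (2), by Lemma~\ref{l:borel} a proportion $\gg1/q$ of the matrices $g'\in g\SL_3(q)$ have the eigenvalue $\lambda\det g$. The other two eigenvalues of such a $g'$ have product $\lambda^{-1}$. So the corresponding element of $yE$ has eigenvalue $1$ on $V$. Hence $\delta(\cC)\ge q^{-2-o(1)}$, which is impossible as $d=6$.

\subsection{The group $\Omega_3(q)$}

\begin{proof}[Proof of Proposition~\ref{p:bounded}]
We are left with case (3) of Lemma~\ref{l:three}. Put $Y=G_0\cap\GL_3(q)$. The linear elements of $xG_0$ form the coset $yY$, and
\[
E\le\gen{Y,y}\le\N_{\GL_3(q)}(E)=\F_q^\times\times\SO_3(Q).
\]
Since $|G_0:Y|\le\log q$ and $\delta(\cC)<q^{-3/2}$, we have $\alpha(yY)=o(1/q)$. We draw two consequences.
\begin{itemize}
\item[(a)] \textit{The coset $yY$ does not meet $\SO_3(Q)$.} Indeed, all elements of $\SO_3(Q)$ have eigenvalue $1$, and $|Y:E|<2q$.
\item[(b)] \textit{No element of $yY$ fixes a nonzero singular vector $v\in V$.} Suppose one does. Count the pairs consisting of an element of $yY$ and a line in the $Y$-orbit of $\gen v$ that it fixes pointwise. There are at least $|Y|/(q-1)$ such pairs. Any three singular lines span $V$, and $1\notin yY$ by (a). So each element lies in at most two pairs, and $\alpha(yY)\ge1/(2q)$, a contradiction.
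\end{itemize}

By \eqref{eq:half} and (b), the similarity $y$ fixes an anisotropic plane pointwise. So $y$ is a reflection, and it lies in $\Or_3(Q)$. Its fixed plane is defined over $\F_Q$, hence contains singular vectors over $\F_{Q^2}$. Therefore $q=Q$.

The group $Y/E$ lies in $\F_q^\times\times(\SO_3(q)/E)$, whose three involutions are the nontrivial elements of $\Or_3(q)/E$. Of the four cosets of $E$ in $\Or_3(q)$, two make up $\SO_3(q)$, one is $yE$, and the last contains the reflections whose fixed plane is hyperbolic. If $|Y/E|$ were even, then $yY$ would contain one of these cosets other than $yE$, against (a) or (b). So $|Y/E|$ is odd, which means that $Y=Z\times E$ with $|Z|$ odd. Since $A_0$ normalizes $E$, it lies in $\GamO_3(q)$, and $\cC$ is orthogonal.
\end{proof}

\begin{remark}\label{r:sharp}
Let us compute $\delta$ for the coset \eqref{eq:example}. The elements of $xG_0$ are the maps $\lambda\,\mathrm{Sym}^2(g)$, where $\lambda$ is a nonsquare and $g\in\SL_2(q)$. If $g$ has eigenvalues $\mu^{\pm1}$, this map has eigenvalues $\lambda\mu^2$, $\lambda$ and $\lambda\mu^{-2}$. Suppose one of them is $1$. Then $\mu^2$ is a nonsquare of $\F_q$, so $\mu\notin\F_q$ and $\mu^{q+1}=1$. This forces $\mu^2=\lambda=-1$.

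So the elements with eigenvalue $1$ are the negatives of the $q(q-1)/2$ involutions of $\Omega_3(q)\cong\PSL_2(q)$. Each fixes $q^2$ vectors. Since $|G_0|=q(q-1)(q^2-1)/4$, we get from \eqref{eq:delta}
\[
\delta(xG)=\frac2{q^2-1}\Big(1-\frac1{q^2}\Big)=\frac2{q^2}=\frac{2}{n^{2/3}}.
\]
Thus equality holds in Theorem~\ref{t:main}(3) for infinitely many $n$.
\end{remark}

\subsection{Summarizing the proofs}
Propositions~\ref{p:simple}, \ref{p:large} and \ref{p:bounded} are now proved. By Section~\ref{s:proof}, Theorems~\ref{t:main}, \ref{t:sqrt}, \ref{t:nonaffine} and \ref{t:structure} follow.

\begin{proof}[Proof of Corollary~\ref{c:arithmetic}]
The group $G$ is transitive, and $A/G$ is generated by the Frobenius coset $xG$. By the Chebotarev density theorem (see \cite{GW}),
\[
|f(\mathcal X(\F_{\ell^k}))|=\big(1-\delta(x^kG)\big)\ell^{kd}+O_f(\ell^{k(d-1/2)}).
\]
If $k$ is coprime to $|A:G|$, choose $k'\equiv k\pmod{|A:G|}$ coprime to $|A|$. The $k'$-th power map is a bijection from $xG$ to $x^kG$ that preserves fixed points. So $\delta(x^kG)=\delta(xG)$. Finally, the blocks of $A$ containing a given point correspond to the fields between $\F_\ell(\mathcal Y)$ and $\F_\ell(\mathcal X)$, and the layers are the Frobenius cosets of the successive extensions. So the three cases of Theorem~\ref{t:main} give the three cases of the corollary.
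\end{proof}

\end{document}
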